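\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\bZ{{\mathbb Z}}
\def\bF{{\mathbb F}}
\def\bK{{\mathbb K}}
\def\bfq{{\mathbb F}_q}
\def\CL{{\mathcal L}}
\def\proj{\operatorname{(proj)}\nolimits}
\def\SL{\operatorname{SL}\nolimits}
\def\GL{\operatorname{GL}\nolimits}
\def\Ker{\operatorname{Ker}\nolimits}
\newcommand{\ov}[1]{\overline{#1}}

\title[Endotrivial modules for linear groups]{Endotrivial modules for
linear groups with abelian Sylow subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group between $\SL(n,q)$ and $\GL(n,q)$ whose Sylow
$p$-subgroups are abelian and not cyclic, where $p$ does not divide $q$,
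and let $Z$ be central in $G$. A theorem of Carlson, Mazza and Nakano
states that the group of endotrivial modules for $G/Z$ in characteristic
$p$ is generated by $\Omega(k)$ and the modules of dimension one. We give
a short proof that treats all of these groups together, using only Dade's
theorem on abelian $p$-groups and elementary algebra. We also show that
the original statement has exactly two exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. The
endotrivial modules of a finite group $G$ are the $kG$-modules that become
invertible under tensor product once projective summands are discarded.
Their classes form an abelian group $T(G)$, which contains the class of
the syzygy $\Omega(k)$ and the group $X(G)$ of modules of dimension one.
Dade \cite{D} computed $T(G)$ for abelian $p$-groups. For a group with a
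noncyclic abelian Sylow $p$-subgroup $S$, his result leaves only the
kernel $K(G)$ of the restriction map $T(G)\to T(S)$ to be found.

Carlson, Mazza and Nakano \cite{CMN2} took up this problem for the linear
groups in nondefining characteristic. The purpose of this paper is to give
a short proof of their main result \cite[Theorem 1.1]{CMN2}, in the
following form. Here $q$ is a prime power not divisible by $p$.

\begin{thm}\label{thm:main}
Let $G$ be a subgroup of $\GL(n,q)$ that contains $\SL(n,q)$ and has a
noncyclic abelian Sylow $p$-subgroup, and let $Z\subseteq Z(G)$. Then
\[
T(G/Z)\ =\ \langle[\Omega(k)]\rangle\oplus X(G/Z)\ \cong\
\bZ\oplus X(G/Z),
\]
with precisely the following two exceptions.
\begin{itemize}
\item[(a)] If $n=2$ and $Z$ contains the Sylow $p$-subgroup of $Z(G)$,
then $T(G/Z)$ is finite.
\item[(b)] If $(n,q,p)=(4,2,3)$, then $G/Z=\SL(4,2)$ and $X(G/Z)$ is
trivial, while $T(G/Z)\cong\bZ\oplus\bZ/2\bZ$.
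\end{itemize}
\end{thm}

The statement in \cite{CMN2} lists no exceptions, so it is false in these
two cases, and Theorem~\ref{thm:main} establishes it in all the others.
(References are to the arXiv versions of the papers that have one.)
Case~(a), an example of which is $\GL(2,4)$ modulo its center with $p=3$,
was excluded by the same authors in \cite[Theorem 1.1]{CMN3}. Case~(b) is
not excluded there. It arises because $\SL(2,2)$ is not perfect. The extra
class is familiar from the alternating group $A_8\cong\SL(4,2)$ (see
\cite{CMN1} and \cite[Section 4]{LMS}), and we construct it directly.

To describe the earlier proofs, let $e$ be the order of $q$ modulo $p$.
In \cite{CMN2}, the group $\SL(n,q)$ is handled in four separate cases.
Two of them rest on the theory of Young modules. The case $n=2e$ uses
Balmer's weak homomorphisms \cite{Bal} and an iterated calculation in the
normalizers of the $p$-subgroups, and the last case is an induction through
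parabolic subgroups. The sequel \cite{CMN3} allows nonabelian Sylow
subgroups, but appeals to \cite{CMN2} for abelian ones. Carlson and
Th\'evenaz \cite[Theorem 5.1]{CT} reduced the computation of $K(G)$, for
any group with abelian $S$, to that of a certain subgroup $\rho^2(S)$ of
$N_G(S)$. Grodal \cite{Gr} described $K(G)$ for all finite groups by
homotopy theory. He recovered the result for $\GL(n,q)$ in $p$-rank at
least three from theorems of Quillen and Das on the simple connectivity
of the complex of $p$-subgroups.

None of these results is needed here. Our proof has two steps. First, a
single matrix coefficient of a module with class in $K(G)$ is a
homomorphism on the normalizer of every nontrivial subgroup of $S$, and
its values on $N_G(S)$ detect whether the module is trivial. Second, the
part of $N_G(S)$ of determinant one is generated inside copies of
$\SL(2,q^e)$ and $\SL(e+f,q)$, where $f$ is the remainder of $n$ modulo
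$e$. These groups are perfect and centralize nontrivial subgroups of $S$,
so the matrix coefficient is trivial on them.

The first step is an elementary version of known ideas. The strategy of
generating $N_G(S)$ by commutators from local subgroups is that of
\cite[Section 4]{CT} and \cite[Theorem 3.1]{CMN3}. The subgroups
$\SL(2,q^e)$ and $\SL(e,q)$ occur in \cite[Section 7]{CMN2} for $n=2e$, and
similar ones occur in \cite[Section 5]{CMN3}. The simplification comes
from the second step, Proposition~\ref{prop:gen}, which holds for all $n$
and $e$ and serves for all $G$ and $Z$. It replaces the four cases, the
Young modules, the iteration and the induction.

We proceed as follows. Section~\ref{sec:prelim} recalls the definitions
and Dade's theorem. The two steps occupy Sections~\ref{sec:kernel}
and~\ref{sec:normalizer}, and they are combined in
Section~\ref{sec:proof}. The last section treats the group $\SL(4,2)$ and
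is needed only for exception~(b).

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $G$ is any finite group of order divisible
by $p$, and $S$ is a Sylow $p$-subgroup of $G$. Modules are finite
dimensional, and $\proj$ stands for an unspecified projective module.

A $kG$-module $M$ is \emph{endotrivial} if $M^*\otimes M\cong k\oplus\proj$.
Two such modules have the same class in $T(G)$ if they are isomorphic up
to projective summands, and the group law is $[M]+[M']=[M\otimes M']$. An
example is the kernel $\Omega(k)$ of a projective cover of $k$. We say that
$M$ has \emph{trivial Sylow restriction} if
$M_{\downarrow S}\cong k\oplus\proj$. Such modules are endotrivial, and
their classes make up $K(G)$. A homomorphism $\lambda:G\to k^\times$ is
trivial on $S$, so the corresponding module $k_\lambda$ of dimension one
has trivial Sylow restriction. By the Krull--Schmidt theorem, this
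identifies $X(G)$ with a subgroup of $K(G)$.

\begin{thm}[Dade \cite{D}]\label{thm:dade}
The group of endotrivial modules of a noncyclic abelian $p$-group is
infinite cyclic, generated by $[\Omega(k)]$.
\end{thm}

If $S$ is abelian and not cyclic, then restriction takes
$[\Omega(k)]\in T(G)$ to this generator of $T(S)$. Hence
\begin{equation}\label{eq:split}
T(G)\ =\ \langle[\Omega(k)]\rangle\oplus K(G),
\qquad \langle[\Omega(k)]\rangle\cong\bZ.
\end{equation}

\section{The kernel of restriction}\label{sec:kernel}

Suppose that $M$ has trivial Sylow restriction. Write
$M_{\downarrow S}=km\oplus F$, where $m\neq0$ is fixed by $S$ and $F$ is
free. Let $\pi:M\to k$ be the $S$-invariant linear form with $\pi(m)=1$
and $\pi(F)=0$, and define
\[
u:G\longrightarrow k,\qquad u(g)=\pi(gm).
\]

\begin{lemma}\label{lem:u}
Let $N=N_G(S)$.
\begin{itemize}
\item[(a)] For every nontrivial subgroup $Q$ of $S$, the function $u$
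restricts to a homomorphism $N_G(Q)\to k^\times$.
\item[(b)] If $u$ agrees on $N$ with a homomorphism
$\lambda:G\to k^\times$, then $M\cong k_\lambda\oplus\proj$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma=\sum_{y\in Q}y$, and let $g,h\in N_G(Q)$. The vector $hm$ is
fixed by $Q$. As $F$ is free over $kQ$, its $Q$-fixed points are
$\sigma F$, so $hm=u(h)m+\sigma v$ for some $v\in F$. Since $g$ commutes
with $\sigma$, we have $\pi(g\sigma v)=\pi(\sigma gv)=|Q|\,\pi(gv)=0$.
Therefore $u(gh)=u(g)u(h)$. As $u(1)=1$, this proves (a).

For (b), tensoring $M$ with $k_{\lambda^{-1}}$ replaces $u$ by
$\lambda^{-1}u$, so we may assume that $u=1$ on $N$. The vector and the
linear form
\[
m'=\sum_{g\in[G/S]}gm,\qquad \pi'(v)=\sum_{g\in[G/S]}\pi(g^{-1}v)
\]
are $G$-invariant, and $\pi'(m')=|G:S|\,\pi(m')$. Now $u$ is a function on
$G/S$ that is constant on the orbits of $S$. The fixed points of $S$ are
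the cosets in $N/S$, and the other orbits have length divisible by $p$. So
in $k$ we have
\[
\pi(m')=\sum_{g\in[G/S]}u(g)=|N:S|\neq0.
\]
Thus $M=km'\oplus\Ker\pi'$ as a $kG$-module. By the Krull--Schmidt
theorem, $\Ker\pi'$ restricts to a free $kS$-module, and hence it is
projective.
\end{proof}

\begin{rem}
The function $u$ plays the role of Balmer's weak homomorphism \cite{Bal}.
The character in (a) is the action of $N_G(Q)$ on the line $M^Q/\sigma M$,
as in \cite[Proposition 3.3]{Gr}. Part (b) is usually obtained from the
Green correspondence.
\end{rem}

\section{The normalizer of a Sylow subgroup}\label{sec:normalizer}

From now on, $G$ and $Z$ are as in Theorem~\ref{thm:main}, and
$H=\SL(n,q)$. We first locate a Sylow $p$-subgroup of $G$ and then find
generators for its normalizer in $H$.

\begin{notation}
Let $e$ be the order of $q$ modulo $p$, and write $n=re+f$ with
$0\leq f<e$. Let $\bK=\bF_{q^e}$, let $C$ be the Sylow $p$-subgroup of the
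cyclic group $\bK^\times$, and let $\zeta\in C$ have order $p$. Then
$\bK=\bfq(\zeta)$. Decompose the natural module as
\[
V=V_0\oplus V_1\oplus\dots\oplus V_r,\qquad
\dim_{\bfq}V_0=f,\quad V_1=\dots=V_r=\bK.
\]
An automorphism of a sum of some of these spaces is extended by the
identity on the others. For $a\in\bK^\times$ and $i\geq1$, let $d_i(a)$ be
multiplication by $a$ on $V_i$. Its determinant is the norm of $a$, which
takes every value in $\bfq^\times$. For distinct $i,j\geq1$, put
$d_{ij}(a)=d_i(a)d_j(a)^{-1}\in H$. Finally, let
\[
A=d_1(C)\times\dots\times d_r(C),\qquad S=A\cap G,\qquad N=N_G(S).
\]
\end{notation}

If $e>1$, then $p$ does not divide $q-1$, so $A\subseteq H$ and $S=A$. The
facts in the next lemma are standard, and we include the proofs.

\begin{lemma}\label{lem:sylow}
With this notation, the following hold.
\begin{itemize}
\item[(a)] $S$ is a Sylow $p$-subgroup of $G$, and $2\leq r<p$. In
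particular, $p$ is odd.
\item[(b)] $N$ stabilizes $V_0$ and permutes $V_1,\dots,V_r$.
\item[(c)] $SZ/Z$ is cyclic if and only if $n=2$ and $Z$ contains the
Sylow $p$-subgroup $Z_p$ of $Z(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $r\geq p$, then $H$ has a nonabelian $p$-subgroup, contrary to
hypothesis. Indeed, for $p=2$ there is a quaternion subgroup in
$\SL(2,q)$. For $p$ odd, the cyclic permutation of $V_1,\dots,V_p$ lies in
$H$, normalizes $A\cap H$, and does not commute with $d_{12}(\zeta)$. So
$r<p$. Next, $p$ divides $q^i-1$ only when $i=je$ for some $j$, and
$(q^{je}-1)/(q^e-1)\equiv j\pmod p$. Hence the $p$-part of $|\GL(n,q)|$ is
$|C|^r=|A|$. As $G$ is normal in $\GL(n,q)$, the group $S=A\cap G$ is a
Sylow $p$-subgroup of $G$. It is not cyclic, so $r\geq2$. This proves (a).

The elements $d_{ij}(\zeta)$ lie in $S$. So $V_1,\dots,V_r$ are nontrivial
simple $\bfq S$-modules, and $V_0$ is the space of fixed points of $S$.
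Distinct $V_i$ and $V_j$ are not isomorphic. If $e>1$, then $d_i(\zeta)$
acts trivially on just one of them, and if $e=1$, then $d_{ij}(\zeta)$
acts on them by the distinct scalars $\zeta$ and $\zeta^{-1}$. Part (b)
follows, because $N$ permutes the homogeneous components of $V$.

For (c), recall that $Z(G)$ consists of scalars. If $e>1$, then $n>2$ and
$|Z|$ is prime to $p$, so $SZ/Z\cong S$ is not cyclic. If $e=1$, then
$n=r<p$, so every element of $C$ has a unique $n$th root in $C$. Thus
$S=(A\cap H)\times Z_p$, and
$SZ/Z\cong C^{n-1}\times Z_p/(Z_p\cap Z)$.
\end{proof}

Let $\CL$ be the collection of the subgroups
\[
L_i=\SL_{\bfq}(V_0\oplus V_i)\cong\SL(e+f,q),\qquad
L_{ij}=\SL_{\bK}(V_i\oplus V_j)\cong\SL(2,q^e)
\]
of $H$, for $1\leq i,j\leq r$ and $i\neq j$.

\begin{lemma}\label{lem:L}
Let $L\in\CL$. Then $S/C_S(L)$ is cyclic. Moreover, $L$ is perfect, unless
$(n,q,p)=(4,2,3)$ and $L$ is $L_1$ or $L_2$.
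\end{lemma}

\begin{proof}
Write $s\in S$ as $d_1(s_1)\cdots d_r(s_r)$. Then $L_i$ centralizes the
kernel of $s\mapsto s_i$, and $L_{ij}$ centralizes the kernel of
$s\mapsto s_is_j^{-1}$. Both maps are homomorphisms to the cyclic group
$C$.

The only special linear groups over finite fields that are not perfect
are $\SL(2,2)$ and $\SL(2,3)$. As $p$ is odd, $q^e\geq4$ and $L_{ij}$ is
perfect. If $L_i$ is not perfect, then $e=2$, $f=0$ and $q\leq3$. Since
$p$ is an odd divisor of $q+1$, we get $q=2$ and $p=3$. Then $r=2$ and
$n=4$.
\end{proof}

\begin{prop}\label{prop:gen}
The group $N\cap H$ is generated by the subgroups $N\cap L$, for
$L\in\CL$.
\end{prop}

\begin{proof}
Let $x\in N\cap H$. The elements $d_{ij}(a)$ and the map
$w_{ij}:(v,v')\mapsto(v',-v)$ on $V_i\oplus V_j$ normalize $A$, so they lie
in $N\cap L_{ij}$. Multiplying $x$ by suitable $w_{ij}$, we may assume by
Lemma~\ref{lem:sylow}(b) that $x$ stabilizes every $V_i$. Multiplying by
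suitable $d_{i1}(a)$, we may also assume that $x$ has determinant one on
each of $V_2,\dots,V_r$, and hence on $V_0\oplus V_1$. Thus
\[
x=x_1x_2\cdots x_r,\qquad x_i\in L_i,
\]
where $x_1$ is the restriction of $x$ to $V_0\oplus V_1$, and $x_i$ is its
restriction to $V_i$ for $i\geq2$.

If $e=1$, then the groups $L_i$ are trivial and $x=1$. If $e>1$, then
$S=A$. In that case $x$ normalizes $d_i(C)$, which is the set of elements
of $S$ acting trivially on all $V_j$ with $j\neq i$. The element $x_i$
acts on $d_i(C)$ as $x$ does, and it centralizes the other factors of $A$.
So $x_i\in N\cap L_i$ for every $i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use a bar for images in $\ov G=G/Z$. Then $\ov S$ is a Sylow
$p$-subgroup of $\ov G$. Its normalizer is $\ov N$, because $S$ is the only
Sylow $p$-subgroup of $SZ$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
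In case (a), $\ov S$ is cyclic by Lemma~\ref{lem:sylow}(c), and the group
of endotrivial modules of a group with a nontrivial cyclic Sylow
$p$-subgroup is finite \cite[Theorem 3.6]{MT}. Case (b) is
Proposition~\ref{prop:A8} below. Assume that we are in neither case. Then
$\ov S$ is abelian and not cyclic, and by \eqref{eq:split} it suffices to
prove that $K(\ov G)=X(\ov G)$.

Let $M$ be a $k\ov G$-module with trivial Sylow restriction, and regard
its function $u$ as a function on $G$. For $L\in\CL$, let $Q$ be the image
of $C_S(L)$ in $\ov S$. By Lemma~\ref{lem:L}, $\ov S/Q$ is cyclic, so $Q$
is not trivial. As $\ov L$ centralizes $Q$, Lemma~\ref{lem:u}(a) shows
that $u$ restricts to a homomorphism $L\to k^\times$. Since $L$ is
perfect, $u=1$ on $L$.

Lemma~\ref{lem:u}(a) also shows that $u$ is a homomorphism on $N$. By
Proposition~\ref{prop:gen}, its kernel contains $N\cap H$. The Frattini
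argument, applied to the normal subgroup $HS$, gives $G=HN$. So the
restriction of $u$ to $N$ extends to a homomorphism
\[
\lambda:\ G\longrightarrow G/H\cong N/(N\cap H)\longrightarrow k^\times.
\]
It factors through $\ov G$, because $Z\subseteq N$ and $u=1$ on $Z$. By
Lemma~\ref{lem:u}(b), we conclude that $M\cong k_\lambda\oplus\proj$.
\end{proof}

\section{Endotrivial modules for $\SL(4,2)$}

It remains to consider $(n,q,p)=(4,2,3)$. Here $G=H$ is simple, so $Z$ and
$X(G)$ are trivial.

\begin{prop}\label{prop:A8}
If $G=\SL(4,2)$ and $p=3$, then $T(G)\cong\bZ\oplus\bZ/2\bZ$.
\end{prop}

\begin{proof}
By \eqref{eq:split}, we must show that $K(G)$ has order two. Let $M$ have
trivial Sylow restriction. As in Section~\ref{sec:proof}, $u=1$ on the
perfect group $L_{12}$. The groups $L_1$ and $L_2$ are symmetric groups of
degree three. They lie in $N$ and are conjugate by $w_{12}\in N$. So if
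$u=1$ on $L_1$, then $[M]=0$ by Proposition~\ref{prop:gen} and
Lemma~\ref{lem:u}. Hence, for a nonzero class, $u$ is the sign character on
$L_1$. The product of the functions of two modules is a function attached
to their tensor product, as one sees by tensoring the vectors $m$ and the
forms $\pi$. It follows that any two nonzero classes in $K(G)$, equal or
not, have sum zero. Thus $|K(G)|\leq2$.

To find a nonzero class, use the classical isomorphism $G\cong A_8$, and
take $S=\langle(123),(456)\rangle$. Let $P_2$ and $P_3$ be the permutation
modules on the pairs and on the triples in $\{1,\dots,8\}$. Let
$\alpha:P_2\to P_3$ and $\beta:P_3\to P_2$ send a subset to the sum of the
subsets of the other size that are disjoint from it. Two pairs with $2$,
$1$ or $0$ points in common are both disjoint from $20$, $10$ or $4$
triples, respectively. So in characteristic three $\beta\alpha=I+J$, where
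$J$ is the $28\times28$ matrix of ones. Since $J^2=J$, we have
$(\beta\alpha)^2=I$. Therefore $P_3\cong P_2\oplus Y$ for some
$kG$-module $Y$.

Let $R=k[S/\langle(123)\rangle]\oplus k[S/\langle(456)\rangle]$. Counting
the orbits of $S$ gives
\[
(P_2)_{\downarrow S}\cong k\oplus R^{3}\oplus kS,\qquad
(P_3)_{\downarrow S}\cong k^{2}\oplus R^{3}\oplus(kS)^{4}.
\]
So $Y_{\downarrow S}\cong k\oplus(kS)^3$ by the Krull--Schmidt theorem. As
$G$ is transitive on pairs and on triples, its fixed spaces in $P_2$ and
$P_3$ both have dimension one. Hence $Y^G=0$, and $[Y]$ is a nonzero
element of $K(G)$.
\end{proof}

\end{document}
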